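\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\length}{length}

\title[A short proof of Toda's inequality]{A short proof of Toda's
Bogomolov-Gieseker type inequality for Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda established the Bayer-Macr\`i-Toda bound on $\ch_3$ for slope
stable sheaves of degree one on a class of Calabi-Yau 3-folds which
includes the quintics. We give a one page proof of his theorem, by
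passing to a stable sheaf of maximal rank with the same
$\ch_1$, $\ch_2$ and $\ch_3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and result}
In order to construct Bridgeland stability conditions on a smooth
projective 3-fold $X$, Bayer, Macr\`i and Toda~\cite{BMT} conjectured
a Bogomolov-Gieseker (BG) type bound on the third Chern character of
tilt stable objects in $D^b\Coh(X)$. For sheaves of minimal positive
degree, their prediction can be phrased without derived categories
(see~\cite[Conjecture~7.2.3]{BMT}, \cite[Conjecture~1.1]{Toda}):

\begin{conj}\label{conj}
Assume that $\Pic(X)=\mathbb{Z}\cdot\oO_X(H)$ with $H$ ample. If $E$
is a torsion free slope stable sheaf such that $c_1(E)=[H]$ and
$\ch_2(E)H>0$, then
\begin{align}\label{ineq}
\ch_3(E)\le \frac{\ch_2(E)H}{3\ch_0(E)}.
\end{align}
\end{conj}

In rank one, this is a bound on the genus of curves of low degree.
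Toda showed that on suitable Calabi-Yau 3-folds a genus bound controls
all ranks. The aim of this note is to give a simpler proof of his
result:

\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{thm}
Let $X$ be a smooth projective Calabi-Yau 3-fold with
$\Pic(X)=\mathbb{Z}\cdot\oO_X(H)$, $H$ ample. Assume that
\begin{align}\label{assum1}
\dim\lvert H\rvert\ge \frac{7}{6}H^3-3,
\end{align}
and that every one dimensional subscheme $C\subset X$ of degree
$C\cdot H<H^3/2$ satisfies
\begin{align}\label{assum2}
\chi(\oO_C)\ge \frac{1}{6}H^3-C\cdot H.
\end{align}
Then Conjecture~\ref{conj} holds on $X$, and (\ref{ineq}) is strict
unless $E\cong\oO_X(H)$.
\end{thm}

The hypotheses are easy to check for quintics
(see Remark~\ref{rmk:quintic}), which gives:

\begin{cor}[{\cite[Corollary~1.3]{Toda}}]\label{cor}
Conjecture~\ref{conj} holds on every smooth quintic 3-fold in
$\mathbb{P}^4$.
\end{cor}

The proof in~\cite{Toda} shows that stability survives division by a
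section, and removes sections from $E$ inductively. Three cases
result. In the last one a sheaf of higher rank without sections
remains, and its $h^2$ is estimated through a universal extension,
whose stability is proved by a second induction.

Our starting point is that $E$ can violate (\ref{ineq}) only if
$\ch_3(E)>0$, a condition which does not involve the rank. So we may
replace $E$ by a stable sheaf $G$ with the same $\ch_1,\ch_2,\ch_3$
whose rank $r$ is \emph{as large as possible}. Maximality forces
$H^2(X,G)=0$. The Riemann-Roch theorem then supplies $r-1$ sections at
once, and their cokernel is a twisted ideal sheaf, to which
(\ref{assum2}) applies. Thus the case without sections never arises,
and we need neither induction, no universal extension, and no
stability statement for cokernels.

Much has been learned about tilt stable objects since~\cite{Toda}.
Li~\cite{Li} treated the quintic by means of Clifford type bounds on
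curves, an approach developed further in~\cite{FKLR}. Li, Liu, Perry
and Zhao~\cite{LLPZ} used the Frobenius morphism to prove a BG type
inequality on every polarized 3-fold, with an error term which is
absent from (\ref{ineq}). These results are considerably deeper, and
none of them is used in our proof. We know of no earlier proof of
Theorem~\ref{thm} in its stated generality other than Toda's.

\subsection{Acknowledgement}
Two ideas are taken from~\cite{Toda}: the classical BG inequality
limits extensions by $\oO_X$, and dividing by sections leads to a
curve. Lemma~\ref{lem:triv} is a standard fact, and we prove it by the
argument used for rank one in the proof of~\cite[Lemma~2.2]{Toda}.
Extensions and cokernels of this kind, for sheaves of minimal degree,
were studied earlier by Yoshioka~\cite{Yos} and Markman~\cite{Mar} on
K3 surfaces, and by Nakashima~\cite{Nak} on Calabi-Yau varieties.
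Extremal choices are also familiar in the subject; for instance, the
discriminant is minimized in~\cite[Section~3]{Li}. What is added here
is the choice of maximal rank and the resulting shortcut.

\subsection{Notation and convention}
We work over $\mathbb{C}$, and all sheaves are coherent. Calabi-Yau
means that $\omega_X\cong\oO_X$ and $H^1(X,\oO_X)=0$. From now on
$(X,H)$ is as in Theorem~\ref{thm}. We write $r(F)$ for the rank of a
sheaf $F$, and define the integer $\deg F$ by $c_1(F)=(\deg F)[H]$.
A torsion sheaf has degree $\ge 0$, with equality exactly when its
support has dimension $\le 1$. A sheaf $F\ne0$ is called
\emph{stable} if it is torsion free and slope stable, that is,
$\deg Q/r(Q)>\deg F/r(F)$ for every torsion free quotient $Q$ with
$0<r(Q)<r(F)$.

Besides the Kodaira vanishing $h^i(\oO_X(H))=0$ for $i>0$, we use
three classical theorems. For any sheaf $F$, Serre duality and the
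Riemann-Roch theorem read
\begin{align}
\label{SD}
\Ext^1(F,\oO_X)&\cong H^2(X,F)^{\vee},\\
\label{RR}
\chi(F)&=\ch_3(F)+\frac{1}{12}c_1(F)c_2(X).
\end{align}
If $F$ is stable, the classical BG inequality (\cite{Bog}, \cite{Gie},
\cite[Theorem~7.3.1]{HL}) states that
\begin{align}\label{BG}
2r(F)\ch_2(F)H\le c_1(F)^2H.
\end{align}

\section{Proof of Theorem~\ref{thm}}

\subsection{Some lemmas}
We record two elementary facts.

\begin{lem}\label{lem:stab}
A torsion free sheaf $G$ of degree one is stable if and only if all of
its non-zero torsion free quotients have positive degree. In that case
every quotient of positive rank has positive degree.
\end{lem}

\begin{proof}
The only torsion free quotient of rank $r(G)$ is $G$ itself. For
$0<r(Q)<r(G)$, stability asks that $\deg Q>r(Q)/r(G)$, which for an
integer means $\deg Q>0$. The last claim holds because torsion sheaves
have degree $\ge0$.
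\end{proof}

\begin{lem}\label{lem:triv}
If $A$ is a torsion free sheaf of rank $a$ with $\deg A\le 0$, then
every injection $\oO_X^{\oplus a}\to A$ is an isomorphism.
\end{lem}

\begin{proof}
The cokernel $T$ is a torsion sheaf of degree $\le 0$, so its support
has dimension $\le 1$. By (\ref{SD}) we get $\Ext^1(T,\oO_X)=0$. Thus
$T$ is a direct summand of the torsion free sheaf $A$, and $T=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
\begin{proof}
Let $E$ be as in Conjecture~\ref{conj}. The right hand side of
(\ref{ineq}) is positive, so we may assume that $\ch_3(E)>0$.

Consider the stable sheaves $G$ with $\ch_i(G)=\ch_i(E)$ for
$i=1,2,3$. Since $2\ch_2(E)H=H^3-2c_2(E)H$ is a positive integer,
(\ref{BG}) gives
\begin{align}\label{rank}
r(G)\le \frac{H^3}{2\ch_2(E)H}\le H^3.
\end{align}
Fix such a $G$ of maximal rank $r$, taking $G=E$ if $r=r(E)$.

\medskip
\noindent\textbf{Step 1.} \emph{We have $H^2(X,G)=0$.}

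By (\ref{SD}), we must show that every extension
\begin{align*}
0\to\oO_X\to G'\to G\to 0
\end{align*}
splits. The sheaf $G'$ is torsion free, and it is not stable because
$r$ is maximal. By Lemma~\ref{lem:stab}, there is a surjection
$q\colon G'\to Q$ with $Q\neq0$ torsion free and $\deg Q\le0$. Its
restriction $s\colon\oO_X\to Q$ is zero or injective, so $\Cok(s)$ is
a quotient of $G$ of degree $\deg Q\le 0$. By Lemma~\ref{lem:stab}
again, $\Cok(s)$ has rank zero. Hence $s$ is injective and $r(Q)=1$.
Then $s$ is an isomorphism by Lemma~\ref{lem:triv}, and
$s^{-1}\circ q$ splits the extension.

\medskip
\noindent\textbf{Step 2.} \emph{We have $h^0(G)\ge r-1$.}

Apply (\ref{RR}) to $G$ and to $\oO_X(H)$. Step~1, the inequality
$\ch_3(G)>0$, Kodaira vanishing and (\ref{assum1}) give in turn
\begin{align*}
h^0(G)\ge\chi(G)>\frac{1}{12}Hc_2(X)
=\dim\lvert H\rvert+1-\frac{1}{6}H^3\ge H^3-2.
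\end{align*}
So $h^0(G)\ge H^3-1\ge r-1$ by (\ref{rank}).

\medskip
\noindent\textbf{Step 3.} \emph{There is an exact sequence
\begin{align}\label{seq}
0\to\oO_X^{\oplus(r-1)}\to G\to I_Z(H)\to0,
\end{align}
where $I_Z$ is the ideal sheaf of a subscheme $Z$ of dimension
$\le1$.}

Choose a subspace $V\subset H^0(X,G)$ of dimension $r-1$. Let
$A\subset G$ be the saturation of the subsheaf generated by $V$, and
let $a\le r-1$ be its rank. Lemma~\ref{lem:stab} gives $\deg(G/A)\ge1$,
so $\deg A\le0$. Some $a$ elements of $V$ form a basis of $A$ at the
generic point, hence $A\cong\oO_X^{\oplus a}$ by
Lemma~\ref{lem:triv}. As $V\subset H^0(X,A)$, this forces $a=r-1$.
Thus $G/A$ is torsion free of rank one and degree one, so it has the
form $I_Z(H)$.

\medskip
To conclude, let $[Z]$ be the $1$-cycle of $Z$. By (\ref{seq}), and
(\ref{RR}) for $\oO_Z$, we have
\begin{align*}
0<\ch_2(E)H&=\frac{1}{2}H^3-[Z]\cdot H,\\
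0<\ch_3(E)&=\frac{1}{6}H^3-[Z]\cdot H-\chi(\oO_Z).
\end{align*}
If $\dim Z=1$, these two inequalities contradict (\ref{assum2}). So
$Z$ is finite and $\ch_2(E)H=H^3/2$. Now (\ref{rank}) gives $r=1$,
whence $E=G\cong I_Z(H)$ and
\begin{align*}
\ch_3(E)=\frac{1}{6}H^3-\length\oO_Z\le\frac{1}{6}H^3
=\frac{\ch_2(E)H}{3\ch_0(E)}.
\end{align*}
Equality holds only if $Z=\emptyset$, that is, $E\cong\oO_X(H)$.
\end{proof}

\begin{rmk}
The assumption (\ref{assum1}) enters only in Step~2. If $H^3$ is even,
then $2\ch_2(E)H\ge2$, and (\ref{rank}) gives $r\le H^3/2$. Step~2
then needs only $\dim\lvert H\rvert\ge\frac{2}{3}H^3-3$. This recovers
the refinement in~\cite[Remark~2.4]{Toda}.
\end{rmk}

\begin{rmk}\label{rmk:quintic}
For completeness we deduce Corollary~\ref{cor}
(cf.~\cite[Example~7.2.4]{BMT}). On a smooth quintic, the hyperplane
class $H$ generates the Picard group by the Lefschetz theorem. We have
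$H^3=5$ and $\dim\lvert H\rvert=4$, so (\ref{assum1}) holds. For
(\ref{assum2}) it suffices to show that $\chi(\oO_C)\ge1$ when
$C\cdot H\le2$. Removing isolated and embedded points lowers
$\chi(\oO_C)$, so we may assume that $\oO_C$ is pure. If $C$ is
reduced, it is a line, a smooth conic or a union of two lines, and the
claim is clear. Otherwise $C$ is a double structure on a line $L$.
The kernel $N$ of $\oO_C\to\oO_L$ is then a line bundle on $L$, and a
quotient of the conormal bundle $\oO_L(-1)^{\oplus3}$ of $L$ in
$\mathbb{P}^4$. Hence $\chi(N)\ge0$ and $\chi(\oO_C)\ge1$.
\end{rmk}

\end{document}
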